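\documentclass[a4paper, 12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[english]{babel}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{On the values missed by $n + w(n)$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that an additive function $w$ takes values in $\{0, 1, 2, \ldots\}$ and sends every prime to $1$. We give a short elementary proof of Kucheriaviy's theorem that $n + w(n)$ misses $\gg N/\log\log N$ of the integers from $1$ to $N$.
\end{abstract}

\section{Introduction}

Consider a function $w \colon \mathbb{N} \to \{0, 1, 2, \ldots\}$ such that $w(mn) = w(m) + w(n)$ for coprime $m, n$ and $w(q) = 1$ for every prime $q$. Its values at higher prime powers are arbitrary. The basic example is $\omega(n)$, which counts the distinct primes dividing $n$. For a positive integer $N$ put
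\[
\Xi(N) := |\{ 1 \le m \le N \, : \, m \ne n + w(n) \text{ for all } n \ge 1 \}|.
\]

P. Kucheriaviy \cite{Kuch} conjectured that $\Xi(N) \gg N$ and obtained the following bound, for which we give a new proof.

\begin{theorem}[P. Kucheriaviy]
\label{main}
For all sufficiently large $N$,
\[
\Xi(N) \gg \frac{N}{\log \log N}.
\]
\end{theorem}

All implied constants in this note are absolute, and so is the threshold for $N$. In particular, they do not depend on $w$.

The starting point is that a map which misses few values can hardly change an exponential sum.

\begin{lemma}
\label{idea}
If $|z| = 1$, then
\[
\left| \sum_{n \le N} z^{n + w(n)} - \sum_{m \le N} z^m \right| \le 2 \, \Xi(N).
\]
\end{lemma}
\begin{proof}
For each representable $m \le N$ pick one $n$ with $n + w(n) = m$. These $n$ are distinct, and they are at most $N$ because $w \ge 0$. After the corresponding terms cancel, $\Xi(N)$ terms are left in each sum.
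\end{proof}

We take for $z$ a root of unity close to $1$, of prime order $p \asymp \sqrt{\log \log N}$, and compare $w$ with the function $v$ obtained from it by ignoring the prime $p$. The sum of $z^{n + v(n)}$ is negligible, since it is a combination of geometric progressions with small coefficients. Restoring $p$ multiplies about $N/p$ of the terms by $z$. Most of these terms point in nearly the same direction, so the sum moves by $\gg |z - 1| N/p \asymp N/p^2$.

The idea of looking for a bias modulo a prime of this size belongs to Kucheriaviy, and Lemma \ref{idea} is a variant of \cite[Lemma 1]{Kuch}. Following a method of M. E. Changa \cite{Changa}, he finds a two-term asymptotic formula for the distribution of $n + w(n)$ in every class modulo $p$. This takes contour integration of complex powers of $\zeta(s)$ and $L(s, \chi)$, zero-free regions, a choice of $p$ avoiding exceptional zeros, and estimates at all frequencies modulo $p$. Here one frequency is enough, and the comparison with $v$ removes the need for characters, complex analysis and the prime number theorem.

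For $w = \omega$, the related equation $n + \omega(n) = m + \omega(m)$ was studied earlier by P. Erd\H{o}s, A. S\'ark\"ozy and C. Pomerance \cite{ESP}. M. R. Gabdullin, V. V. Iudelevich and F. Luca \cite{GIL} quote Theorem \ref{main} as the best known bound for $\omega$, and treat the analogous questions for the divisor function and Euler's function.

\section{Lemmas}

The letters $p$ and $q$ always stand for primes. We use Bertrand's postulate, the estimates of Chebyshev and Mertens
\[
\pi(y) \ll \frac{y}{\log y}, \qquad \sum_{q \le y} \frac{1}{q} = \log \log y + O(1) \qquad (y \ge 2),
\]
and the fact that there are $6y/\pi^2 + O(\sqrt{y})$ squarefree numbers up to $y$; see \cite[Theorems 418, 7, 427, 333]{HW}. Beyond these we need two classical inequalities.

\begin{lemma}[P. Tur\'an]
\label{Turan}
For $x \ge 16$,
\[
\sum_{m \le x} |\omega(m) - \log \log x| \ll x \sqrt{\log \log x}.
\]
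\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality to Tur\'an's elementary estimate \cite{Turan}
\[
\sum_{m \le x} (\omega(m) - \log \log x)^2 \ll x \log \log x. \qedhere
\]
\end{proof}

The second inequality is a special case of \cite[Theorem 01]{HT}. We include the standard argument.

\begin{lemma}
\label{small}
Suppose that $h$ is multiplicative, with $|h(q)| \le 1/2$ and $|h(q^k)| \le 2$ for all primes $q$ and all $k \ge 2$. Then for $N \ge 2$
\[
\sum_{d \le N} |h(d)| \ll \frac{N}{\sqrt{\log N}}.
\]
\end{lemma}
\begin{proof}
For $d \le N$ we have $\log N = \log (N/d) + \log d \le N/d + \sum_{q^k \| d} \log q^k$. Multiply this by $|h(d)|$ and sum over $d$. When $q^k \, \| \, d$, write $d = q^k m$, so that $|h(d)| \le 2 |h(m)|$. This gives
\[
\log N \sum_{d \le N} |h(d)| \le N \sum_{d \le N} \frac{|h(d)|}{d} + 2 \sum_{m \le N} |h(m)| \sum_{q^k \le N/m} \log q^k.
\]
By Chebyshev's estimate there are $O(y/\log y)$ prime powers up to $y \ge 2$, so the innermost sum is $O(N/m)$. The right-hand side is therefore
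\[
\ll N \sum_{m \le N} \frac{|h(m)|}{m} \le N \prod_{q \le N} \left( 1 + \frac{1}{2q} + \frac{2}{q(q-1)} \right) \ll N \sqrt{\log N},
\]
where the last step uses Mertens' estimate.
\end{proof}

\section{Main results}

For a prime $p \ge 29$ put $z := \exp(4 \pi i/p)$. This is a primitive $p$-th root of unity, and
\begin{equation}
\label{z}
\frac{12}{p} \le |z - 1| = 2 \sin \frac{2 \pi}{p} \le \frac{1}{2}.
\end{equation}
If $p \nmid d$, then any $p$ consecutive powers of $z^d$ add up to zero, and so for every $y$
\begin{equation}
\label{geom}
\left| \sum_{m \le y} z^{dm} \right| < p.
\end{equation}

\begin{theorem}
\label{sum}
There is an absolute constant $K \ge 29$ such that, whenever $N$ is sufficiently large and $K \sqrt{\log \log N} \le p \le 2K \sqrt{\log \log N}$, we have
\[
\left| \sum_{n \le N} z^{n + w(n)} \right| \ge \frac{N}{3 p^2}.
\]
\end{theorem}

\begin{proof}
Define an additive function $v$ by $v(p^k m) := w(m)$ for $k \ge 0$ and $p \nmid m$. Put
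\[
x := \frac{N}{p}, \qquad S_1 := \sum_{n \le N} z^{n + v(n)}, \qquad S_2 := \sum_{m \le x} z^{v(m)}.
\]
If $p \nmid n$, then $w(n) = v(n)$. If $n = pm$, then $z^n = 1$ and $v(n) = v(m)$, so
\[
z^{n + w(n)} - z^{n + v(n)} = (z - 1) z^{v(m)} + \left( z^{w(pm)} - z^{v(m) + 1} \right).
\]
As $w(p) = 1$, the last bracket vanishes unless $p \mid m$. Summing over $n \le N$, we get
\begin{equation}
\label{split}
\sum_{n \le N} z^{n + w(n)} = S_1 + (z - 1) S_2 + R, \qquad |R| \le \frac{2N}{p^2}.
\end{equation}

First we show that $S_1$ is small. Write $z^{v(n)} = \sum_{d \mid n} h(d)$, where $h$ is the multiplicative function given by
\[
h(q^k) = z^{v(q^k)} - z^{v(q^{k-1})} \qquad (k \ge 1).
\]
Then $h(d) = 0$ whenever $p \mid d$. Also $h(q) = z - 1$ for $q \ne p$, and $|h(q^k)| \le 2$ in all cases. By \eqref{z}, Lemma \ref{small} applies to $h$, and together with \eqref{geom} it yields
\begin{equation}
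\label{S1}
|S_1| = \left| \sum_{d \le N} h(d) \sum_{m \le N/d} z^{dm} \right| \le p \sum_{d \le N} |h(d)| \ll \frac{pN}{\sqrt{\log N}}.
\end{equation}

Next we show that $S_2$ is large. Let $Q$ be the set of squarefree $m \le x$ with $p \nmid m$. For $N$ large in terms of $K$ we have $p \ge K$ and $\sqrt{x} \ge K$, so
\[
|Q| \ge \frac{6x}{\pi^2} - \frac{x}{p} - O(\sqrt{x}) \ge \frac{6x}{\pi^2} - O\left( \frac{x}{K} \right).
\]
Put $\ell := \log \log x$. On $Q$ we have $v = \omega$, so Lemma \ref{Turan} gives
\[
\sum_{m \in Q} \left| z^{v(m)} - \exp(4 \pi i \ell/p) \right| \le \frac{4 \pi}{p} \sum_{m \le x} |\omega(m) - \ell| \ll \frac{x \sqrt{\ell}}{p} \le \frac{x}{K}.
\]
Thus the terms of $S_2$ with $m \in Q$ add up to a number of modulus $|Q| - O(x/K)$. There are at most $x - |Q|$ other terms, whence
\[
|S_2| \ge 2|Q| - x - O\left( \frac{x}{K} \right) \ge \left( \frac{12}{\pi^2} - 1 - O\left( \frac{1}{K} \right) \right) x.
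\]
The implied constant does not depend on $K$, and $12/\pi^2 - 1 > 0.21$. So we can fix $K$ large enough that
\begin{equation}
\label{S2}
|S_2| \ge \frac{x}{5} = \frac{N}{5p}.
\end{equation}

Inserting \eqref{z}, \eqref{S1} and \eqref{S2} into \eqref{split}, we arrive at
\[
\left| \sum_{n \le N} z^{n + w(n)} \right| \ge \left( \frac{12}{5} - 2 - O\left( \frac{p^3}{\sqrt{\log N}} \right) \right) \frac{N}{p^2}.
\]
Since $p \le 2K \sqrt{\log \log N}$, the bracket exceeds $1/3$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Bertrand's postulate provides a prime $p$ in the range of Theorem \ref{sum}. By that theorem, Lemma \ref{idea} and \eqref{geom} with $d = 1$,
\[
2 \, \Xi(N) \ge \frac{N}{3p^2} - p \gg \frac{N}{\log \log N}. \qedhere
\]
\end{proof}

\end{document}
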